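\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem,parskip,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bj}{\mathbf j}
\newcommand{\bv}{\mathbf v}
\newcommand{\sE}{\mathsf E}
\newcommand{\sN}{\mathsf N}
\newcommand{\one}{\mathbf 1}
\newcommand{\II}[1]{\llbracket #1\rrbracket}

\title{Bounded Brownian densities for the directed landscape}
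\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take $k$ starting points at a common time in the directed landscape, and record the increments of their $k$ distance profiles over a compact interval at a later time. Dauvergne proved that the joint law of these increments is absolutely continuous with respect to Brownian last passage percolation. We show that it has the same null sets as the stationary horizon, and a bounded density against it. Behind this is a description of the $k$ lines in Dauvergne's isometry: their Wiener density is continuous, log-concave, positive and bounded, with bounds of optimal order. The proof realizes iterated Pitman transforms of Brownian motion as limits of Brownian motions conditioned on convex sets.
\end{abstract}

\tableofcontents

\section{Introduction}

Picture continuous functions $f_i:\R\to\R$, $i\in\Z$, as horizontal lines, with the index increasing down the page. A \textbf{path} from $(x,n)$ to $(y,m)$ travels to the right along these lines and jumps upwards between them. Its length is the sum of the increments that it collects, and the largest possible length is the \textbf{last passage value}
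$$
f[(x,n)\to(y,m)]=\max_{x=t_{n+1}\le t_n\le\dots\le t_m=y}\ \sum_{i=m}^n \big(f_i(t_i)-f_i(t_{i+1})\big).
$$
For independent Brownian lines, these values converge after rescaling to the \textbf{directed landscape} $\cL(x,s;y,t)$, $s<t$, of Dauvergne, Ortmann and Vir\'ag \cite{DOV}.

Dauvergne \cite{Dau} found that Brownian last passage across finitely many lines is still visible in this limit. Fix $s<t$, $b>0$ and $x_1<\dots<x_k$, and let $B$ consist of $k$ independent two-sided Brownian motions of variance $2$. On $\II{1,k}\times[-b,b]$, set
\begin{align*}
f_\cL(i,y)&=\cL(x_i,s;y,t)-\cL(x_i,s;-b,t),\\
f_B(i,y)&=B[(-b-1,i)\to(y,1)]-B[(-b-1,i)\to(-b,1)].
\end{align*}
Theorem 1.1 of \cite{Dau} says that the law of $f_\cL$ is absolutely continuous with respect to that of $f_B$. This transfers almost sure statements in one direction, but it does not transfer estimates.

We prove a comparison that transfers almost sure statements in both directions, and upper bounds on probabilities at the cost of a constant factor. For this the Brownian model has to be in equilibrium. Given $\theta_1<\dots<\theta_k$, let $B_i^\theta(y)=B_i(y)+\theta_iy$ and
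$$
f_\theta(i,y)=\lim_{z\to-\infty}\Big(B^\theta[(z,i)\to(y,1)]-B^\theta[(z,i)\to(-b,1)]\Big).
$$
These are the increments of the \textbf{stationary horizon} \cite{Bus,SS,BSS} with slopes $\theta_i$, in the last passage form given in \cite{DV}.

\begin{theorem}\label{T:main}
Let $s<t$, $b>0$, $x_1<\dots<x_k$ and $\theta_1<\dots<\theta_k$. The laws of $f_\cL$ and $f_\theta$ are mutually absolutely continuous. Moreover, there is a constant $C$, depending only on these parameters, such that for every Borel set $A$,
$$
\p(f_\cL\in A)\le C\,\p(f_\theta\in A).
$$
\end{theorem}

The change of reference process is necessary. For $k\ge2$, the inequality is false with $f_B$ in place of $f_\theta$, although mutual absolute continuity remains true (Corollary \ref{C:fB}). We deduce Theorem \ref{T:main} from a result about the lines in Dauvergne's isometry, which we now recall.

\subsection{The extended Airy sheet and its last passage isometry}

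For $\bx,\by\in\R^m$, let $\cS(\bx,\by)$ be the largest total $\cL$-length of $m$ paths from the points $(x_i,0)$ to the points $(y_i,1)$ that are disjoint except at their endpoints. This is the \textbf{extended Airy sheet} of Dauvergne and Zhang \cite{DZ}. Both vectors are understood to be sorted first, and the value for $m=0$ is $0$. We write $y^m=(y,\dots,y)\in\R^m$ and $\bx^J=(x_i:i\in J)$.

For any $\bx\in\R^k$, define $W=W_\bx\cL:\R\to\R^k$ by
\begin{equation}\label{E:W}
W_1(y)+\dots+W_m(y)=\cS(\bx^{\II{1,m}},y^m),\qquad m\in\II{1,k}.
\end{equation}
When $x_1<\dots<x_k$, Theorem 1.2 of \cite{Dau} states that $W$ is locally absolutely continuous with respect to Brownian motion, and that almost surely
\begin{equation}\label{E:iso}
\cS(\bx^J,y^{|J|})=\lim_{z\to-\infty}\Big(W[(z,J)\to(y,\II{1,|J|})]+\sum_{i\in J}W_i(z)\Big)
\end{equation}
for all $J\subset\II{1,k}$ and $y\in\R$. The right side involves the multi-path last passage values of Section \ref{S:basics}.

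By \eqref{E:iso}, the function $f_\cL$ depends on $W$ over the whole half-line $(-\infty,b]$. It will turn out to see the part to the left of $-b$ only through the nonnegative vector $p=(p_{ij})_{i<j}$ given by
\begin{equation}\label{E:p}
p_{ij}=S\II{i,j-1}+S\II{i+1,j}-S\II{i,j}-S\II{i+1,j-1},\qquad S(J)=\cS(\bx^J,(-b)^{|J|}).
\end{equation}

\subsection{Log-concavity and Wiener densities}

For a finite set $G=\{t_0<\dots<t_m\}$ and a vector-valued function $h$, put
$$
\cE_G(h)=\sum_{i=1}^m\frac{|h(t_i)-h(t_{i-1})|^2}{2\sigma^2(t_i-t_{i-1})}.
$$
Let $V$ be a random vector, possibly absent, and let $h$ be a continuous process. We call $(V,h)$ \textbf{strongly log-concave} with variance $\sigma^2$ if, for every $G$, the law of $(V,h|_G)$ multiplied by $e^{\cE_G}$ is a log-concave measure. Let $\gamma$ denote the law of $B-B(-b)$ on $[-b,b]$.

\begin{theorem}\label{T:density}
Let $b\ge1$, $\bx\in[-b,b]^k$ and $W=W_\bx\cL$.
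\begin{enumerate}
\item (Log-concavity) The process $W$ is strongly log-concave on $\R$ with variance $2$.
\item (Wiener density) The law of $W-W(-b)$ on $[-b,b]$ has a density $\rho$ with respect to $\gamma$. The function $\log\rho$ is concave, and Lipschitz on bounded sets in the uniform norm. For constants $C,c>0$ depending only on $k$,
\begin{equation}\label{E:bounds}
\exp\big(-Cb^3-C\|f\|_\infty^{3/2}\big)\le\rho(f)\le\exp\big(Cb^3-c|f(b)|^{3/2}\big).
\end{equation}
\item (Boundary data) Suppose that $x_1<\dots<x_k$. Then $(p,W|_{[-b,b]}-W(-b))$ has a density with respect to the product of Lebesgue measure on $[0,\infty)^{\binom k2}$ and $\gamma$. For every $\lambda>0$ there is $C_\lambda=C_\lambda(\bx,b)$ such that this density satisfies, almost everywhere,
$$
0<\rho(p,f)\le C_\lambda\, e^{-\lambda|p|-\lambda|f(b)|}.
$$
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
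\item Both exponents in \eqref{E:bounds} are optimal. For linear $f$ of large slope, the logarithms of the two bounds have the same order. Also, the event $2W_1(0)-W_1(b)-W_1(-b)>b^2$ has probability tending to $1$ as $b\to\infty$ and Wiener measure at most $e^{-b^3/8}$. So $\sup\rho\ge e^{cb^3}$ for large $b$.
\item For $\bx=0^k$, the process $W$ consists of the top $k$ lines of the parabolic Airy line ensemble. In that case absolute continuity is due to Corwin and Hammond \cite{CH}, and quantitative versions were proved in \cite{Ham,CHH}. Dauvergne \cite{DauW} obtained a bounded, positive density, with more precise asymptotics than \eqref{E:bounds}. In particular, the case $k=1$ of Theorem \ref{T:main} should be credited to \cite{DauW}. These works rely on the Brownian Gibbs property of nonintersecting lines, whereas for $x_1<\dots<x_k$ the lines of $W$ cross.
\item For a single profile grown from general initial data, Sarkar and Vir\'ag \cite{SV} proved absolute continuity. Tassopoulos and Sarkar gave quantitative bounds \cite{TS1} and mutual absolute continuity \cite{TS2}. The latter paper also shows that additive Brownian motion is locally absolutely continuous with respect to the centred Airy sheet, which concerns the event that the $k$ profiles in $f_\cL$ coincide. Dauvergne and Syed \cite{DS} express the sheet through a random number of Airy lines on a compact window. To our knowledge, no bounded density was known for the joint law of two or more profiles. We do not address Hammond's $L^p$ conjecture for general initial data, discussed in \cite{TS2}.
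\end{enumerate}
\end{remark}

Our substitute for the Gibbs property is Proposition \ref{P:convex}, which describes iterated Pitman transforms of Brownian motion by convex constraints. The constraints become weaker when the top lines are raised and spread apart, and this gives the lower bounds. For the upper bounds we follow an idea from \cite{DauW}: weaken the constraints on an interval, and bound the total mass gained. We control this gain by Gaussian concentration. The use of strong log-concavity to obtain concentration for line ensembles, including the Airy case of part 1, is due to Wu \cite{Wu}.

\subsection{Consequences}

First, we can say how far the comparison with $f_B$ can be pushed.

\begin{corollary}\label{C:fB}
The laws of $f_\cL$ and $f_B$ are mutually absolutely continuous. If $k\ge2$, the density of the first with respect to the second is unbounded.
\end{corollary}

Next, for $x_1<x_2$ consider the \textbf{Airy difference profile} $A(y)=\cS(x_2,y)-\cS(x_1,y)$. Its increments are locally absolutely continuous with respect to those of a Brownian running maximum \cite{GH,Dau}. This too can be made two-sided and quantitative.

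\begin{corollary}\label{C:diff}
Let $M(y)=\sup_{z\le y}X(z)$, where $X$ is a two-sided Brownian motion with variance $4$ and positive drift. On $[-b,b]$, the law of $A-A(-b)$ has a bounded and almost everywhere positive density with respect to the law of $M-M(-b)$.
\end{corollary}

\section{Convexity in last passage percolation}

\subsection{Basics}\label{S:basics}

Write $\nabla_jf=f_{j+1}-f_j$. Let $I,J\subset\II{1,n}$ have equal size. We encode disjoint paths from $\{s\}\times I$ to $\{t\}\times J$ by a \textbf{schedule}, a sequence of moves turning the particle configuration $I$ into $J$. Move $\alpha$ takes a particle from line $j_\alpha+1$ to the vacant line $j_\alpha$ at time $t_\alpha$, where $s\le t_1\le t_2\le\dots\le t$. The multi-path last passage value is then
\begin{equation}\label{E:schedule}
f[(s,I)\to(t,J)]=\sum_{j\in J}f_j(t)-\sum_{i\in I}f_i(s)+\max\sum_\alpha\nabla_{j_\alpha}f(t_\alpha),
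\end{equation}
where the maximum is over schedules and $\max\emptyset=-\infty$. Ending at $(t,\II{1,m})$ is equivalent to having $m$ paths end at $(t,1)$.

Let $[f]_{s,t}$ be the matrix with $(I,J)$ entry \eqref{E:schedule}. In terms of the max-plus product
$$
(X\otimes Y)(I,J)=\max_K \big(X(I,K)+Y(K,J)\big),
$$
metric composition reads $[f]_{s,u}=[f]_{s,t}\otimes[f]_{t,u}$. Write $I\le I'$ if the sorted elements of $I$ are termwise at most those of $I'$. Since particles may jump at time $s$, the value $[f]_{s,t}(I,J)$ is nondecreasing in $I$.

\subsection{Pitman transforms with initial queues}

Let $f:[0,T]\to\R^n$ be continuous with $f(0)=0$, and abbreviate $[f]=[f]_{0,T}$. The \textbf{Pitman transform} at level $j$ with \textbf{initial queue} $r\ge0$ has the output $g$ given by
$$
g_j=f_j+M,\qquad g_{j+1}=f_{j+1}-M,\qquad M(t)=\max_{u\le t}\,(\nabla_jf(u)-r)^+,
$$
with the other lines unchanged. The queue at time $t$ is $q(t)=r+M(t)-\nabla_jf(t)\ge0$. Restarting the transform at time $t$ with initial queue $q(t)$ reproduces the later increments of $g$. Writing $q=q(T)$, we have
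\begin{equation}\label{E:wire}
g_j(T)=f_{j+1}(T)+q-r,\qquad g_{j+1}(T)=f_j(T)-q+r.
\end{equation}

Define $\sE_j(r)(I,J)$ to be $0$ if $J=I$, to be $-r$ if $J$ is obtained from $I$ by moving a particle \emph{down} from $j$ to the vacant line $j+1$, and to be $-\infty$ otherwise. The next lemma is a form of the two-line isometry with boundary terms. Its proof uses the matrix method of Noumi and Yamada \cite{NY} and Biane, Bougerol and O'Connell \cite{BBO}.

\begin{lemma}\label{L:commute}
We have $\sE_j(r)\otimes[f]=[g]\otimes\sE_j(q)$.
\end{lemma}

\begin{proof}
By continuity we may take $f$ to be smooth. Let $e_{i,l}$ denote the matrix units. For $\beta>0$, solve
$$
F'=F\Big(\beta\operatorname{diag}f'+\sum_ie_{i+1,i}\Big),\qquad F(0)=\mathrm{Id}.
$$
The exterior powers of $F$ solve linear equations whose off-diagonal coefficients are $1$ for a single move and $0$ otherwise. Hence the $(I,J)$ minor of $F(T)$ is the integral of $e^{\beta\cdot\text{length}}$ over all schedules from $(0,I)$ to $(T,J)$.

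Put $Z(t)=e^{\beta r}+\int_0^te^{\beta\nabla_jf}$, $u=Z'/Z$ and $E(t)=\mathrm{Id}+u(t)e_{j,j+1}$. For $H=E(0)FE^{-1}$ we compute
$$
H^{-1}H'=F^{-1}F'+u(e_{j,j}-e_{j+1,j+1})+(\beta u\nabla_jf'-u^2-u')e_{j,j+1}.
$$
The last coefficient vanishes. So $H$ is the matrix associated with the environment $g^\beta$ obtained by using $\beta^{-1}\log(Z/Z(0))$ in place of $M$. As $\beta\to\infty$, we have $g^\beta\to g$ uniformly and $\beta^{-1}\log u(T)\to-q$, while $\beta^{-1}\log u(0)=-r$. Apply the Cauchy--Binet formula to $E(0)F(T)=H(T)E(T)$. All terms are nonnegative, so Laplace's method gives the lemma.
\end{proof}

Given a word $\bj=(j_1,\dots,j_N)$ and $r\in[0,\infty)^N$, apply the transforms at levels $j_1,\dots,j_N$ in turn, with initial queues $r_1,\dots,r_N$. Let $g$ be the final output and $q$ the vector of queues at time $T$. Iterating Lemma \ref{L:commute} gives
\begin{equation}\label{E:commute}
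\sN_r\otimes[f]=[g]\otimes\sN_q,\qquad \sN_r:=\sE_{j_N}(r_N)\otimes\dots\otimes\sE_{j_1}(r_1).
\end{equation}

We use the wiring diagram of $\bj$: wire $i$ starts on line $i$, and crossing $\alpha$ exchanges the wires on lines $j_\alpha$ and $j_\alpha+1$. The word is \textbf{reduced} if no two wires cross twice. For a set $U$ of wires, let $U^*$ be its set of final positions, and let $\partial U$ be the set of crossings that involve exactly one wire of $U$. Call $U$ \textbf{rising} if that wire moves up at every crossing in $\partial U$. For a reduced word, each set $\II{i,n}$ is rising, and so is the set of wires ending in $\II{1,m}$.

\begin{lemma}\label{L:rising}
Let $U$ be rising and $m=|U|$.
\begin{enumerate}[label=(\roman*)]
\item If $\sN_r(U^*,J)>-\infty$ then $J\le U$. If $\sN_r(J,U)>-\infty$ then $J\ge U^*$.
\item If $r=0$, then $[f](U,J)=([g]\otimes\sN_q)(U^*,J)$ for all $J$. In particular, for $t\le T$,
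$$
f[(0,U)\to(t,\II{1,m})]=g[(0,U^*)\to(t,\II{1,m})].
$$
\item If $U=\II{i,n}$, then $\sum_{\alpha\in\partial U}r_\alpha=D_i(q,g)$, where
\begin{equation}\label{E:D}
D_i(q,g):=([g]\otimes\sN_q)(U,U)-\sum_{l\in U^*}g_l(T)+\sum_{\alpha\in\partial U}q_\alpha.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d_j$ move a particle from $j$ to $j+1$ whenever possible. It acts on the counting function $H(l)=|J\cap\II{1,l}|$ by replacing $H(j)$ with $\max(H(j-1),H(j+1)-1)$, so it preserves order. Therefore every set reachable from $U^*$ through $\sN_r$ is at most $d_{j_1}\cdots d_{j_N}U^*$. As $U$ is rising, these maps retrace its wires, and the last set is $U$. The second claim in (i) is symmetric.

For (ii), take the $(U^*,J)$ entry of \eqref{E:commute}. The finite entries of $\sN_0$ are zero, and $\sN_0(U^*,U)=0$. By (i) and monotonicity in the starting set, the left side equals $[f](U,J)$. The special case holds because $\sN_q(K,\II{1,m})$ is finite only for $K=\II{1,m}$, and $T$ can be replaced by $t$.

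For (iii), take the $(U,U)$ entry. No particle of $U$ can move down, so the left side is $\sum_{l\in U}f_l(T)$. By \eqref{E:wire}, this equals $\sum_{l\in U^*}g_l(T)-\sum_{\alpha\in\partial U}(q_\alpha-r_\alpha)$.
\end{proof}

Suppose that $\bj$ is reduced and $r=0$, and put $S_t(U)=f[(0,U)\to(t,\II{1,|U|})]$. Part (ii), which extends \cite[Section 2.2]{Dau}, gives
\begin{equation}\label{E:top}
g_1(t)+\dots+g_m(t)=S_t(U)\qquad\text{when }U^*=\II{1,m}.
\end{equation}
Suppose that wires $i,j$ meet at crossing $\alpha$, and that $U$ is the set of wires above this crossing. Applying \eqref{E:top} just before and just after the crossing, and using \eqref{E:wire}, we get
\begin{equation}\label{E:four}
q_\alpha(t)=S_t(U\cup\{i\})+S_t(U\cup\{j\})-S_t(U\cup\{i,j\})-S_t(U).
\end{equation}

\subsection{Brownian motion conditioned on a convex set}

We use the following facts of Pr\'ekopa and Borell, see \cite{Bor1,Bor2}. A locally finite log-concave measure has a log-concave density on the affine hull of its support. Among locally finite measures, log-concavity is preserved by products, linear images, multiplication by log-concave functions, and vague limits.

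\begin{lemma}\label{L:slc}
Strong log-concavity of $(V,h)$ is preserved by:
\begin{enumerate}[label=(\roman*),nosep]
\item weak limits;
\item deleting coordinates of $V$ or $h$, restricting the time interval, or subtracting $h(a)$ from $h$;
\item appending to $V$ an independent uniform point of a cube, or continuing $h$ by independent Brownian increments;
\item adding a deterministic function to $h$, or tilting by the exponential of a linear function of finitely many increments;
\item conditioning on an event of positive probability defined by countably many affine inequalities, each involving $V$ and finitely many values of $h$.
\end{enumerate}
Moreover, if $\phi$ satisfies $|\phi(h)-\phi(h')|\le\ell\sqrt{2\cE_G(h-h')}$, then
\begin{equation}\label{E:conc}
\operatorname{Var}\phi(h)\le\ell^2,\qquad\p\big(\phi(h)-\E\phi(h)\ge u\big)\le e^{-u^2/(2\ell^2)}\quad\text{for }u\ge0.
\end{equation}
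\end{lemma}

\begin{proof}
If $G\subset G'$, then $\cE_{G'}-\cE_G$ is a nonnegative quadratic form, as is the energy of any deleted lines. Adding a deterministic function changes $\cE_G$ by an affine function. So (i)--(iv) follow from the facts above. For (v), impose finitely many of the inequalities and then use (i). The bounds \eqref{E:conc} are the Poincar\'e and concentration inequalities for log-concave perturbations of a Gaussian measure \cite{BGL}, applied to the increments of $h$ on $G$.
\end{proof}

We also need the Brownian Burke theorem \cite{HW,OY}. Let $f$ be a Brownian motion of variance $\sigma^2$ whose drifts satisfy $\theta_j<\theta_{j+1}$. Let $r$ be an independent exponential variable of rate $(\theta_{j+1}-\theta_j)/\sigma^2$. Then the output $g$ of the transform at level $j$ is a Brownian motion on $[0,T]$ with these two drifts exchanged, and $q$ is independent of $g$ and distributed as $r$.

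Let $\Lambda$ be the product of Lebesgue measure on $[0,\infty)^N$ and standard Wiener measure on $[0,T]$. For a single transform, \eqref{E:wire} shows that the density of the input law with respect to $\Lambda$, evaluated at $(r,f)$, equals the density of the output law at $(q,g)$. Dividing by this density, we see that $(r,f)\mapsto(q,g)$ preserves $\Lambda$. By composition the same holds for every word.

\begin{prop}\label{P:convex}
Let $\bj$ be reduced, and let $I$ contain every wire that ever moves up. For $\delta>0$, set
$$
K_\delta=\{(q,g):D_i(q,g)\le\delta\text{ for all }i\in I\}.
$$
Then $0<\Lambda(K_\delta)<\infty$. As $\delta\to0$, the measure $P_\delta=\Lambda(\,\cdot\mid K_\delta)$ converges weakly to the law $P_0$ of $(q,g)$ for standard Brownian input and $r=0$. For all $\delta\ge0$, the measure $P_\delta$ is strongly log-concave with variance $1$.
\end{prop}

\begin{proof}
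By Lemma \ref{L:rising}(iii), the preimage of $K_\delta$ is defined by the conditions $\sum_{\alpha\in\partial\II{i,n}}r_\alpha\le\delta$, $i\in I$. These do not involve $f$. A crossing at which wire $i$ moves up belongs to $\partial\II{i,n}$, so they define a polytope of positive volume inside $[0,\delta]^N$. Thus $P_\delta$ is the output law for Brownian input and an independent uniform point $r$ of this polytope. Convergence follows from continuity in $r$.

By \eqref{E:schedule} and \eqref{E:D}, each $D_i$ is a supremum of countably many linear functions of $q$ and finitely many values of $g$. Restrict $q$ to a cube, apply Lemma \ref{L:slc}(v), and let the cube grow. This treats $\delta>0$, and the case $\delta=0$ follows by taking a limit.
\end{proof}

For the reverse permutation, this is closely related to the description of the fibres of the Pitman transform as convex polytopes in \cite{BBO2}. We finish with a standard consequence of Burke's theorem.

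\begin{lemma}\label{L:burke}
Run a reduced word with input $B^\theta$ and $r=0$. As $t\to\infty$, the vector $q(t)$ converges in law to a product $\pi_\theta$ of exponential distributions.
\end{lemma}

\begin{proof}
In a second system with the same input, give the crossing of wires $i<j$ an independent exponential initial queue of rate $(\theta_j-\theta_i)/2$. By Burke's theorem, applied one crossing at a time, the drifts follow the wires and the queue vector has this product law at all times. Suppose that the two copies of some queue eventually receive the same input increments. They then agree once the longer one has emptied, and this happens since the relevant input difference tends to $+\infty$. By induction, the two queue vectors agree after a finite time.
\end{proof}

\section{Densities in the limit}

\subsection{Preliminaries on the extended Airy sheet}

In this subsection $B$ denotes standard Brownian lines, and $t_n(y)=n+2yn^{2/3}$. By \cite[Theorems 1.2 and 1.6]{DZ} and Brownian scaling,
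\begin{equation}\label{E:DZ}
n^{-1/3}\Big(B[(2n^{2/3}\bx,n)\to(t_n(\by),1)]-2mn-2n^{2/3}\sum_{i=1}^m(y_i-x_i)\Big)\to\cS(\bx,\by)
\end{equation}
in law, jointly in $m$ and uniformly for $\bx,\by$ in compact subsets of $\R^m$. Here the $m$ disjoint paths start on line $n$ and end on line $1$.

The shear invariance of $\cL$ \cite[Lemma 10.2]{DOV} implies that the processes $y\mapsto\cS(\bx,y^m)+|\bx-y^m|^2$ are jointly stationary. Rotating the environment in \eqref{E:DZ} shows that $\cS(\bx,0^m)$ has the law of $\cS(0^m,-\bx)$. If $\cA$ is the parabolic Airy line ensemble obtained from \eqref{E:W} with all $x_i=0$, then for sorted $\by$,
$$
\sum_i\cA_i(y_i)\le\cS(0^m,\by)\le\sum_i\cA_1(y_i).
$$
The upper bound ignores disjointness. For the lower bound, use the RSK isometry \cite[Proposition 4.1]{DOV} in the prelimit and let path $i$ follow line $i$ until its final time. Each $\cA_i(0)$ has tails at most $C_ie^{-c_iu^{3/2}}$ \cite[Theorem 3.1]{DVb}. We conclude that for every $\bx\in\R^k$, the process $\overline W=W-\E W$ is stationary, and
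\begin{equation}\label{E:tails}
\E W_i(y)=-(y-x_i)^2+\text{const},\qquad\p(|\overline W(y)|>u)\le Ce^{-cu^{3/2}}.
\end{equation}
Until Section \ref{S:boundary}, the constants $C,c$ depend only on $k$ and may change from line to line.

We need a version of \eqref{E:DZ} with starting points on a vertical line. The proof is a slow decorrelation argument, as in \cite{CFP}.

\begin{lemma}\label{L:vertical}
Let $\bx\in\R^m$, and let $i_l=n+2x_ln^{2/3}+O(1)$ be distinct integers. Jointly over $J\subset\II{1,m}$ and locally uniformly in $y$,
$$
V_n(J,y):=n^{-1/3}\Big(B[(0,\{i_l:l\in J\})\to(t_n(y),\II{1,|J|})]-\sum_{l\in J}(t_n(y)+i_l)\Big)
$$
converges in law to $\cS(\bx^J,y^{|J|})$.
\end{lemma}

\begin{proof}
Centre the length of each path by subtracting its horizontal and vertical displacements. This is additive under concatenation, and agrees with the centring above up to $O(1)$. The straight line $\ell_l=\{(t,i):t+i=n+2x_ln^{2/3}\}$ passes within $O(1)$ of $(0,i_l)$. Fix $L>2\max|x_l|$ and let $n_\pm=n\pm\lfloor Ln^{2/3}\rfloor$. Define $V_n^\pm$ as the centred and scaled value in which path $l$ starts instead at the point of $\ell_l$ on line $n_\pm$. After a time translation, \eqref{E:DZ} with $n_\pm$ in place of $n$ shows that both $V_n^+$ and $V_n^-$ have the asserted limit.

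We claim that
$$
V_n^--o(1)\le V_n\le V_n^++o(1),
$$
where the errors tend to $0$ in probability and do not depend on $y$. By concatenation, it is enough to join each set of starting points to the next by disjoint paths whose total centred length is $o(n^{1/3})$ in probability.

Group the indices in $J$ according to the value of $x_l$. For a group of size $a$, cover the relevant segment of $\ell_l$ by $K$ boxes of equal size, up to rounding, placed corner to corner. We leave out $O(1)$ lines at either end. In each box take $a$ optimal disjoint paths from the lowest $a$ lines to the highest $a$ lines. The boxes have sides of order $n^{2/3}$, so by \eqref{E:DZ} these paths have centred length $O(n^{2/9})$ in probability. Jumps are instantaneous, so the pieces can be joined to each other and to the endpoints. If $K$ is a large constant, the boxes of different groups are disjoint. This proves the claim.

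Any joint subsequential limit of $(V_n^-,V_n^+)$ is ordered and has equal marginals, so its two components agree. The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{T:density}: log-concavity and monotonicity}\label{S:prelimit}

\begin{proof}[Proof of Theorem \ref{T:density}, part $1$]
Work with $2n$ lines and $T=2n$. Set $i_l=\lfloor n+2x_ln^{2/3}\rfloor+kl$ and $I=\{i_1,\dots,i_k\}$. For large $n$ the blocks $\II{i_l,i_l+k-1}$ are disjoint. Let $\bj$ be a reduced word that brings wire $i_l$ to line $l$ and keeps the remaining wires in order. Only wires in $I$ move up. Under the corresponding measure $P_0$, the lines
$$
y\mapsto n^{-1/3}\big(g_l(t_n(y))-t_n(y)-i_l\big),\qquad l\in\II{1,k},
$$
converge in law to $W$, by \eqref{E:top} and Lemma \ref{L:vertical}. They are strongly log-concave with variance $2$ by Proposition \ref{P:convex}. Now apply Lemma \ref{L:slc}.
\end{proof}

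To describe the constraints felt by $W$, we keep track of $k^2$ further lines. Let $\hat\bx$ be the sorted list containing $k$ copies of each $x_l$. Put $k'=k+k^2$, and let $\mu$ be the law of the $k'$ lines $W_{(\bx,\hat\bx)}\cL$. The first $k$ of them form $W$. Define
$$
O(h)=\max_{j\le k'}\ \max_{y,z\in[-b,b]}|h_j(y)-h_j(z)|.
$$
By approximation on grids, \eqref{E:conc} applies to $\pm O$ with $\ell=2\sqrt b$, under any strongly log-concave law of variance $2$. Under $\mu$, centred increments are sub-Gaussian on the Brownian scale by \eqref{E:conc}. Chaining and the formula for the mean in \eqref{E:tails} give
\begin{equation}\label{E:osc}
\int\max_{y,z\in[-L,L]}|h(y)-h(z)|\,d\mu(h)\le CL^2\qquad\text{for }L\ge b.
\end{equation}

A \textbf{shift} is a continuous function $\xi:\R\to\R^k$ with finitely many linear pieces, which is zero near $-\infty$ and constant near $+\infty$. Shifts act on the top $k$ lines. A shift is \textbf{dominant} if it has compact support and $\xi_1\ge\dots\ge\xi_k\ge0$. Put $\langle h,\xi\rangle=\frac12\int\xi'\cdot dh$ and $\|\xi\|^2=\langle\xi,\xi\rangle$. For a measure $\nu$, define $\cT_\xi\nu$ by
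$$
(\cT_\xi\nu)(F)=\int F(h-\xi)\,e^{\langle h,\xi\rangle-\|\xi\|^2/2}\,d\nu(h),
$$
and let $\mu_\xi=\cT_\xi\mu$. The maps $\cT_\xi$ preserve inequalities between measures, and $\cT_\xi\cT_\eta=\cT_{\xi+\eta}$. Finally, let $\bv=(k,k-1,\dots,1)$. Let $\chi$ be the dominant shift that equals $2k'^2\bv$ on $[-b,b]$, vanishes outside $[-3b,3b]$, and is linear in between.

\begin{prop}\label{P:raise}
The following inequalities hold between measures.
\begin{enumerate}[label=(\roman*),nosep]
\item If $\psi$ is dominant, then $\mu\le\mu_\psi$.
\item If $\psi$ is a shift supported in $[-b,b]$ and $m>0$, then $\one\{O<m\}\,\mu_\psi\le\mu_{m\chi}$.
\end{enumerate}
\end{prop}

\begin{proof}
Use the word $\bj$ above and sample $(q,g)$ from $P_\delta$. Let $\hat I$ be the union of the blocks $\II{i_l,i_l+k-1}$. Let $\bj'$ be a reduced word that fixes the top $k$ lines, brings $\hat I$ to $\II{k+1,k'}$ in order, and keeps the other lines in order. Apply $\bj'$ to $g$ with zero initial queues, and call the output $\hat g$.

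For $\delta=0$, $\hat g$ is the output of the word $\bj\bj'$. This word is reduced, because $\bj'$ only crosses pairs of wires outside $I$. The wire that ends on line $k+l$ starts at $n+2\hat x_ln^{2/3}+O(1)$. So, as in part 1, the law $\mu^{n,\delta}$ of the rescaled top $k'$ lines of $\hat g$ converges to $\mu$ as $\delta\to0$ and then $n\to\infty$.

It suffices to prove (i) and (ii) for $\mu^{n,\delta}$. Indeed, we can test them against nonnegative bounded continuous functions of $h|_{[-L,L]}$ with bounded support, approximating $\one\{O<m\}$ from below by continuous functions. For such test functions both sides converge.

Write $\psi^n$ for a compactly supported shift $\psi$ in the unscaled coordinates. Under $\Lambda$, the top $k$ lines are Brownian and independent of $q$ and the lower lines. By the Cameron--Martin theorem, applying $\cT_\psi$ to $\mu^{n,\delta}$ replaces the indicator of $(q,g)\in K_\delta$ by that of $(q,g+\psi^n)\in K_\delta$, with the same normalization. The drift introduced by rescaling plays no role, since $\int\psi'=0$.

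If $\psi$ is dominant then $\nabla_j\psi\le0$ for all $j$. So $D_i(q,g+\psi^n)\le D_i(q,g)$ by \eqref{E:schedule}, which proves (i). For (ii), we must show that on the event $\{O<m\}$,
\begin{equation}\label{E:saturate}
D_i(q,g+m\chi^n)\le D_i(q,g+\psi^n)\qquad\text{for }i\in I.
\end{equation}

We first reduce to $k'$ lines. Let $U=\II{i,2n}$ and $Z=\II{i+k,2n}$. The wires outside $I$ end on the lines below $k$ in their original order, so $U^*\supset Z$. By Lemma \ref{L:rising}(i), only sets $J\supset Z$ contribute to $([g]\otimes\sN_q)(U,U)$. For these sets the particles in $Z$ do not move, and
$$
[g](U,J)=[g](\II{i,i+k-1},J\setminus Z)+\sum_{l\in Z}g_l(T).
$$
The block $\II{i,i+k-1}$ is rising for $\bj'$ and ends in a set $A_i\subset\II{1,k'}$. Lemma \ref{L:rising}(ii) now yields
$$
D_i(q,g)=\max_{J\subset\II{1,k'}}\big([\hat g](A_i,J)+a_{i,J}\big),
$$
where $a_{i,J}\in[-\infty,\infty)$ depends only on $q$, $g(T)$ and the lines of $g$ below $k$. Our shifts change neither these quantities nor the lines of $\hat g$ below $k$.

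So consider a schedule in the top $k'$ lines of $\hat g$, in rescaled coordinates. It has at most $k'^2$ moves. Suppose first that it has no move at a level $j\le k$ during $(-b,b)$. Then adding $\psi$ does not change its length, and adding $m\chi$ does not increase it. Otherwise, adding $m\chi$ lowers its length by at least $2k'^2m$. In this case, postpone all moves in $(-b,b)$ to time $b$. This loses at most $2m$ per move, and produces a schedule whose length is unaffected by $\psi$. In both cases we obtain \eqref{E:saturate}.
\end{proof}

\subsection{Proof of Theorem \ref{T:density}: the Wiener density}

We start with a lower bound, in a form that also controls the past. Fix $a<b<L$ and $R>0$. Let $\eta$ be a dominant shift that equals $4R\bv$ on $[a,b]$, is linear on $[b,L]$, and vanishes after $L$. For $d\in\R^k$, define $\psi_d$ off $(a,b)$ as follows. It equals $\eta$ to the left of $a$, runs linearly from $4R\bv+d$ to $0$ on $[b,L]$, and vanishes after $L$. Set
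$$
\kappa=\sup_{|d|\le2R}\int_{\R\setminus[a,b]}\Big(\tfrac12\psi_d'\cdot dW+\tfrac14|\psi_d'|^2\,dy\Big)<\infty.
$$
Let $\gamma_a$ be the law of a variance $2$ Brownian motion on $[a,b]$ started from $0$.

\begin{lemma}\label{L:lower}
Let $E$ be an event for paths on $(-\infty,a]$, and let $A$ be a Borel set of paths on $[a,b]$ with $\|f\|_\infty\le R$. Then
$$
\p\big(W\in E,\ W-W(a)\in A\big)\ge\gamma_a(A)\,\E\Big[e^{-\kappa};\ W+\eta\in E,\ \max_{[a,b]}|W-W(a)|\le R\Big].
$$
\end{lemma}

\begin{proof}
Fix a finite grid $G\subset[a,b]$ containing both endpoints, and identify functions on $G$ with their linear interpolations. Let $F=(W-W(a))|_G$, and let $\varphi$ be the Lebesgue density of the marginal of $\gamma_a$ on $G\setminus\{a\}$. By a monotone class argument, it suffices to bound $\p(W\in E,F\in A)$ for sets $A$ of grid functions of norm at most $R$.

For a grid function $e$ with $e(a)=0$ and $\|e\|_\infty\le2R$, let $\psi$ equal $\eta+e$ on $[a,b]$ and $\psi_{e(b)}$ elsewhere. This shift is dominant, so $\cT_{-\psi}\mu\le\mu$ by Proposition \ref{P:raise}(i). The interval $[a,b]$ contributes the factor $\varphi(F+e)/\varphi(F)$ to $e^{-\langle W,\psi\rangle-\|\psi\|^2/2}$. Testing against $\one\{W\in E,F\in A\}\varphi(F-e)$ therefore gives
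$$
\E\big[e^{-\kappa}\varphi(F+e);\ W+\eta\in E,\ F+e\in A\big]\le\E\big[\varphi(F-e);\ W\in E,\ F\in A\big].
$$
Integrate over $e$. When $\|F\|_\infty\le R$, the points $F+e$ cover $A$, and the lemma follows.
\end{proof}

Take $a=-b$, $L\ge2b$ and $R=CL^2$, and let $\eta$ be linear on $[-L,-b]$ and zero before $-L$. By \eqref{E:osc}, with probability at least $1/2$ the oscillation of $W$ on $[-L,L]$ is at most $R$. On this event $\kappa\le CL^3$. Hence
\begin{equation}\label{E:lower}
\p(W-W(-b)\in A)\ge e^{-CL^3}\gamma(A)\qquad\text{for }A\subset\{\|f\|_\infty\le L^2\}.
\end{equation}

We turn to the upper bound. Let $e^{\Phi(\xi)}$ be the total mass of $\mu_\xi$, which is finite by \eqref{E:tails}. The probability measure $\bar\mu_\xi=e^{-\Phi(\xi)}\mu_\xi$ is strongly log-concave. Let $\xi_d$ be the shift that runs linearly from $0$ to $d$ on $[-b,b]$ and is constant on either side.

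\begin{lemma}\label{L:mass}
Let $\xi$ be a shift with $\xi'$ supported in $[-b,b]$, and let $d=\xi(b)$. There is a dominant $\psi$ supported in $[-b,b]$ such that $\mu_\xi\le\mu_{\xi_d+\psi}$ and
$$
\bar\mu_{\xi_d+\psi}(O)\le Cb^2+2|d|,\qquad\Phi(\xi)\le\Phi(\xi_d+\psi)\le Cb^3-c|d|^{3/2}.
$$
\end{lemma}

\begin{proof}
\emph{Step 1: the shifts $\xi_d+m\chi$.} Put $\overline\Phi(\zeta)=\Phi(\zeta)-\langle\E W,\zeta\rangle$. Its second derivative in a direction $\eta$ is $\operatorname{Var}_{\bar\mu_\zeta}\langle h,\eta\rangle-\|\eta\|^2$, which is nonpositive by \eqref{E:conc}. So $\overline\Phi$ is concave. It vanishes to first order at $0$, and hence $\overline\Phi\le0$. The slope of $\E W$ on $[-3b,3b]$ is at most $Cb$, so for $m\ge0$,
\begin{equation}\label{E:linear}
\Phi(\xi_d+m\chi)\le Cb(|d|+m)+\overline\Phi(\xi_d+m\chi)\le Cb(|d|+m).
\end{equation}

Let $\zeta$ be the average of the translates of $\xi_d+m\chi$ by $0,2b,\dots,2(N-1)b$. Since $\overline W$ is stationary, concavity gives $\overline\Phi(\xi_d+m\chi)\le\overline\Phi(\zeta)$. The sum defining $\zeta'$ telescopes to a step function with at most six jumps, each of size at most $C(|d|+m)/(Nb)$. This function has integral $d$ and is supported on an interval of length at most $6Nb$. By \eqref{E:tails}, $\log\E e^{\lambda\overline W_i(y)}\le C(1+|\lambda|^3)$. The H\"older and Cauchy--Schwarz inequalities now give
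\begin{equation}\label{E:average}
\overline\Phi(\xi_d+m\chi)\le C+C\Big(\frac{|d|+m}{Nb}\Big)^3-\frac{|d|^2}{24Nb}.
\end{equation}

\emph{Step 2: a uniform bound on the oscillation.} Let $\psi$ be any dominant shift supported in $[-b,b]$, and set $m=\bar\mu_\psi(O)$. We claim that $m\le Cb^2$. By \eqref{E:osc}, we can choose $m_0=Cb^2$ with $\mu(O\le m_0)\ge1/2$, and we may assume that $m>m_0$. Markov's inequality, Proposition \ref{P:raise}(ii) and \eqref{E:linear} give
$$
\tfrac12e^{\Phi(\psi)}\le\mu_\psi(O<2m)\le e^{\Phi(2m\chi)}\le e^{Cbm}.
$$
On the other hand, Proposition \ref{P:raise}(i) and \eqref{E:conc} give
$$
\tfrac12\le\mu_\psi(O\le m_0)\le e^{\Phi(\psi)}e^{-(m-m_0)^2/(8b)}.
$$
Thus $(m-m_0)^2/(8b)\le\log4+Cbm$, which proves the claim.

\emph{Step 3: general endpoints.} The shift $\xi-\xi_d$ is Lipschitz and supported in $[-b,b]$. Let $\psi$ be a multiple of $(b-|y|)^+\bv$ so large that $\xi_d+\psi-\xi$ is dominant. Applying $\cT_\xi$ to Proposition \ref{P:raise}(i) gives $\mu_\xi\le\mu_{\xi_d+\psi}$.

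We obtain $\bar\mu_{\xi_d+\psi}$ from $\bar\mu_\psi$ by tilting with $e^{\lambda\langle h,\xi_d\rangle}$, as $\lambda$ runs from $0$ to $1$, and then subtracting $\xi_d$. The $\lambda$-derivative of the mean of $O$ is a covariance, which is at most $2\sqrt b\,\|\xi_d\|=|d|$ by \eqref{E:conc}. The subtraction changes $O$ by at most $|d|$. With Step 2, this proves the first bound in the lemma.

Applying $\cT_{\xi_d}$ to Proposition \ref{P:raise}(ii) gives, for all $m>0$,
\begin{equation}\label{E:tilted}
\one\{O<m-|d|\}\,\mu_{\xi_d+\psi}\le\mu_{\xi_d+m\chi}.
\end{equation}
With $m=C(b^2+|d|)$, Markov's inequality yields $\Phi(\xi_d+\psi)\le\log2+\Phi(\xi_d+m\chi)$. If $|d|\le b^2$, we conclude by \eqref{E:linear}. If $|d|>b^2$, then $m\le C|d|$, and we take $N=\lceil K|d|^{1/2}/b\rceil$ in \eqref{E:average}. For a large constant $K$, the right side there is at most $C-c|d|^{3/2}$. We finish with the first inequality in \eqref{E:linear} and the bound $Cb|d|\le C'b^3+\frac c2|d|^{3/2}$.
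\end{proof}

\begin{proof}[Proof of Theorem \ref{T:density}, part $2$]
Let $G$ be a dyadic grid in $[-b,b]$, and let $\gamma_G$ be the corresponding marginal of $\gamma$. By \eqref{E:lower}, the law of $(W-W(-b))|_G$ has full support. By part 1, it therefore has a positive, continuous, log-concave density $\rho_G$ with respect to $\gamma_G$. A Brownian path differs from its interpolation on $G$ by at most $C\sqrt b$ with probability at least $1/2$, independently of its values on $G$. So \eqref{E:lower} gives the lower bound in \eqref{E:bounds} for $\rho_G$, uniformly in $G$.

View a grid function $f$ as a shift, constant on either side of $[-b,b]$. By log-concavity and the lower bound,
$$
e^{\Phi(f/2)}=\int\rho_G(f/2+e)\,d\gamma_G(e)\ge\sqrt{\rho_G(f)}\int\sqrt{\rho_G(2e)}\,d\gamma_G(e)\ge e^{-Cb^3}\sqrt{\rho_G(f)}.
$$
Lemma \ref{L:mass} now gives the upper bound in \eqref{E:bounds} for $\rho_G$, again uniformly in $G$.

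As the grid is refined, the functions $\rho_G(f|_G)$ form a bounded $\gamma$-martingale. They converge almost everywhere to a density for $W-W(-b)$. Their logarithms are concave and uniformly bounded on each ball, so they are uniformly Lipschitz on each ball. Since $\gamma$ has full support, they converge everywhere, and the limit has all the stated properties.
\end{proof}

\subsection{Proof of Theorem \ref{T:density}: the boundary data}\label{S:boundary}

Assume now that $k\ge2$ and $\Delta:=\min_j(x_{j+1}-x_j)>0$; for $k=1$, part 3 follows from part 2. Constants may now depend on $\bx$ and $b$, but never on a grid. For $h:\R\to\R^k$, put
$$
Q_a(h)=\max_{j<k}\ \sup_{z\le a}\big(\nabla_jh(z)-\nabla_jh(a)\big),\qquad Q=Q_{-b}.
$$
Consider the reduced word $\bj^\circ=(1;\,2,1;\,\dots;\,k-1,\dots,1)$, which brings the wires $2,\dots,k$ to the top one after another. When wires $i<j$ cross, the wires above them are $\II{i+1,j-1}$. Start this word at time $z$ with empty queues and input $h-h(z)$, and let $p^z(h)$ be the queue vector at time $-b$. By \eqref{E:schedule} and \eqref{E:four}, $p^z(h)$ is given by \eqref{E:p} with $S(J)$ replaced by
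\begin{equation}\label{E:sums}
\max\sum_\alpha\big(\nabla_{j_\alpha}h(t_\alpha)-\nabla_{j_\alpha}h(-b)\big)\in[0,k^2Q(h)].
\end{equation}
The maximum is over schedules from $(z,J)$ to $(-b,\II{1,|J|})$; the terms we have dropped are additive in $J$ and cancel. If $Q(h)<\infty$, then $p(h)=\lim_{z\to-\infty}p^z(h)$ exists and $|p(h)|\le CQ(h)$. By \eqref{E:iso}, $p(W)$ is the vector $p$ in \eqref{E:p}. By Lemma \ref{L:burke}, $p(B^\theta)$ has law $\pi_\theta$. Also, $p(B^\theta)=p^z(B^\theta)$ for all sufficiently negative $z$, because $\nabla_jB^\theta(z)\to-\infty$.

We prove part 3 by repeating the argument for part 2 with the extra variable $p$. The next three lemmas provide the inputs.

\begin{lemma}\label{L:joint}
The pair $(p,W|_{[-b,b]}-W(-b))$ is strongly log-concave with variance $2$.
\end{lemma}

\begin{proof}
Return to the word $\bj$ and the set $K_\delta$ of Section \ref{S:prelimit}, and let $a=t_n(-b)$. Apply $\bj^\circ$ to $g|_{[0,a]}$ with empty queues. Let $p^n$ be the queue vector at time $a$, and let $h$ be the output, continued after time $a$ by the increments of $g$. When $g$ is Brownian, $(p^n,h)$ is strongly log-concave by Proposition \ref{P:convex} and Lemma \ref{L:slc}.

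For $i\in I$, the word $\bj^\circ$ does not touch $U=\II{i,2n}$. Let $\sN^\circ$ be its matrix from \eqref{E:commute}. Lemma \ref{L:rising}(ii) and metric composition give
$$
[g]_{0,T}(U,J)=\big([h]_{0,a}\otimes\sN^\circ_{p^n}\otimes[h]_{a,T}\big)(U,J).
$$
By \eqref{E:wire}, $g(T)$ is a linear function of $p^n$, $h(a)$ and $h(T)$. Hence $D_i$ is also a countable supremum of linear functions in the coordinates $(q,p^n,h)$. As in Proposition \ref{P:convex}, it follows that $(p^n,h)$ is strongly log-concave under $P_\delta$, and then under $P_0$.

Since $i_1<\dots<i_k$, every subset of $I$ is rising for $\bj$. By Lemma \ref{L:rising}(ii), \eqref{E:four} and Lemma \ref{L:vertical}, under $P_0$ the vector $n^{-1/3}p^n$ converges in law to $p$, jointly with the rescaled top lines. Lemma \ref{L:slc} completes the proof.
\end{proof}

\begin{lemma}\label{L:positive}
Fix $\theta$ and $\epsilon>0$. For all large $R$, there are $c_R>0$ and a measure $\pi\le\pi_\theta$ of mass at least $1-\epsilon$ such that the law of $(p,W|_{[-b,b]}-W(-b))$ dominates $c_R\,\pi\times\gamma|_{\{\|f\|_\infty\le R\}}$.
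\end{lemma}

\begin{proof}
Let $a<-b$. In Lemma \ref{L:lower}, let $\eta$ grow from $0$ with slope $\Delta\bv$, reaching $4R\bv$ at time $a$. The function $\nabla_j\E W$ has slope at least $2\Delta$, so
$$
Q_a(W+\eta)\le\max_{j<k}\ \sup_{z\le a}\big(\nabla_j\overline W(z)-\nabla_j\overline W(a)-\Delta(a-z)\big).
$$
The right side is finite by stationarity, \eqref{E:tails} and \eqref{E:osc}, and its law depends on neither $a$ nor $R$. Choose $R_0$ so that it is at most $R_0$ with probability at least $3/4$. Lemma \ref{L:lower} shows that, for every $a$, the law of $W|_{[a,b]}-W(a)$ on the event $\{Q_a(W)\le R_0\}$ dominates a positive multiple of $\gamma_a$ on each ball. By Girsanov's theorem, we can replace $\gamma_a$ here by the law of $B^\theta-B^\theta(a)$.

Consider the following condition on the increments of $h$ over $[a,-b]$:
\begin{equation}\label{E:flush}
\min_{j<k}\big(\nabla_jh(-b)-\nabla_jh(a)\big)>R_0+k^2\max_{j<k}\ \max_{z\in[a,-b]}\big(\nabla_jh(z)-\nabla_jh(-b)\big).
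\end{equation}
If \eqref{E:flush} holds and $Q_a(h)\le R_0$, then any schedule with a move before time $a$ has a negative sum in \eqref{E:sums}. In that case $p(h)=p^a(h)$.

Let $\pi$ be the law of $p(B^\theta)$ restricted to the event that $B^\theta$ satisfies \eqref{E:flush}, that $p(B^\theta)=p^a(B^\theta)$, and that $|B^\theta-B^\theta(a)|\le R$ on $[a,-b]$. This event has probability at least $1-\epsilon$ if we first take $a$ sufficiently negative and then $R$ large. The domination above, on the ball of radius $2R$, proves the lemma.
\end{proof}

\begin{lemma}\label{L:Q}
For all shifts $\xi$ with $\xi'$ supported in $[-b,b]$ and $|\xi(b)|\le1$, we have $\mu_\xi(Q\ge u)\le Ce^{-cu^{4/3}}$.
\end{lemma}

\begin{proof}
By \eqref{E:conc} and \eqref{E:tails}, the maximum of $|\overline W|$ on a unit interval has tail at most $Ce^{-cu^{3/2}}$. Since $\nabla_j\E W$ has positive slope, a union bound gives $\p(Q(W)\ge u)\le Ce^{-cu^{3/2}}$. Take $\psi$ from Lemma \ref{L:mass}. By \eqref{E:tilted}, for $m\ge1$,
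$$
\mu_\xi(Q\ge u)\le\mu_{\xi_d+\psi}(O\ge m-1)+\mu_{\xi_d+m\chi}(Q\ge u).
$$
The first term is at most $Ce^{-cm^2}$, by Lemma \ref{L:mass} and \eqref{E:conc}. By Cauchy--Schwarz and \eqref{E:linear}, the second is at most $e^{Cm^2}\p(Q(W)\ge u-Cm)^{1/2}$. Choose $m=1+u^{2/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:density}, part $3$]
For a dyadic grid $G$, Lemmas \ref{L:joint} and \ref{L:positive} show that $(p,(W-W(-b))|_G)$ has a log-concave density $\rho_G(p,f)$ with respect to $dp\,d\gamma_G$. Lemma \ref{L:positive} also provides a set $P$ of positive Lebesgue measure and $c\in(0,1)$, both independent of $G$, such that $\rho_G\ge c$ almost everywhere on $P\times\{\|f\|_\infty\le1\}$. Integrate the inequality
$$
\rho_G\Big(\frac{p+p'}2,\frac f2+e\Big)\ge\sqrt{\rho_G(p,f)\rho_G(p',2e)}
$$
over $p'\in P$ and $\|e\|_\infty\le1/2$. The shift $f/2$ vanishes to the left of $-b$, and $p,p'$ have nonnegative entries, so we get
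$$
c\sqrt{\rho_G(p,f)}\le\mu_{f/2}\big(\{h:|p(h)|\ge|p|/2\}\big).
$$
Lemmas \ref{L:mass} and \ref{L:Q} therefore give, for every $\lambda>0$,
\begin{equation}\label{E:two}
\rho_G(p,f)\le Ce^{-c|f(b)|^{3/2}}\quad\text{for all }f,\qquad\rho_G(p,f)\le C_\lambda e^{-2\lambda|p|}\quad\text{if }|f(b)|\le2.
\end{equation}

For general $f$, set $u=1/(1+|f(b)|)$. Pick $(p',e)$ with $\|e\|_\infty\le1$ and $\rho_G(p',e)\ge c$. The second bound in \eqref{E:two} applies at the point $u(p,f)+(1-u)(p',e)$. Log-concavity gives $c\,\rho_G(p,f)^u\le C_\lambda e^{-2\lambda u|p|}$, that is,
$$
\rho_G(p,f)\le(C_\lambda/c)^{1+|f(b)|}e^{-2\lambda|p|}.
$$
The geometric mean of this and the first bound in \eqref{E:two} is at most $C'_\lambda e^{-\lambda|p|-\lambda|f(b)|}$. This is uniform in $G$, so refining the grid gives a density with the same bound. It is positive almost everywhere by Lemma \ref{L:positive}, on letting $R\to\infty$ and $\epsilon\to0$.
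\end{proof}

\section{Consequences}

It remains to pass from the lines to the last passage values. Start $\bj^\circ$ at time $-b$ with initial queues $p$ and input $f$. Let $\Gamma(p,f)(i,\cdot)$ be the top line after the first $i-1$ blocks of the word, when wire $i$ is on top. The map $\Gamma$ is continuous. By \eqref{E:top} and the restart property, for any $h$ and $z<-b$,
\begin{equation}\label{E:Gamma}
h[(z,i)\to(y,1)]-h[(z,i)\to(-b,1)]=\Gamma\big(p^z(h),h-h(-b)\big)(i,y).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:main} and Corollary \ref{C:diff}]
The symmetries of $\cL$ reduce the theorem to $s=0$, $t=1$, at the cost of rescaling $\bx$, $b$ and $\theta$. The theorem for a given $b$ implies it for all smaller $b$, so we may assume that $b\ge1$ and $\bx\in[-b,b]^k$. Letting $z\to-\infty$ in \eqref{E:Gamma} and using \eqref{E:iso}, we get
$$
f_\cL=\Gamma\big(p,W-W(-b)\big),\qquad f_\theta=\Gamma\big(p(B^\theta),B^\theta-B^\theta(-b)\big).
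$$
The vector $p(B^\theta)$ has law $\pi_\theta$ and is independent of the later increments. So the density of the second pair with respect to $dp\,d\gamma$ is the exponential of an affine function of $p$ and $f(b)$. By Theorem \ref{T:density}.3, the first pair has a positive and bounded density with respect to the second. Both properties are preserved on applying $\Gamma$.

For the corollary, take $k=2$ and $X=B_2^\theta-B_1^\theta$. Then $f_\theta(2,y)-f_\theta(1,y)=M(y)-M(-b)$, while $f_\cL(2,y)-f_\cL(1,y)=A(y)-A(-b)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:fB}]
By \eqref{E:Gamma}, $f_B=\Gamma(\tilde p,B-B(-b))$ with $\tilde p=p^{-b-1}(B)$. The law of $\tilde p$ is log-concave by Proposition \ref{P:convex}. If it were supported on a hyperplane, then by Brownian scaling and Girsanov's theorem the same would hold for each $p^z(B^\theta)$. This is impossible, since $p^z(B^\theta)=p(B^\theta)$ with probability tending to $1$. So $\tilde p$ has a Lebesgue density, and the law of $f_B$ is absolutely continuous with respect to that of $f_\theta$. By Theorem \ref{T:main}, it is absolutely continuous with respect to that of $f_\cL$. The converse is \cite[Theorem 1.1]{Dau}.

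For unboundedness we may take $t-s=1$; rescaling only changes the length of the interval that defines $\tilde p$. Let $A_N$ be the event that the first two profiles agree on $[-b,b]$ and are at most $-N$ at $b$. We have $\Gamma(p,f)\in A_N$ exactly when $f_1(b)\le-N$ and $p_{12}\ge\max_{[-b,b]}\nabla_1f$. This forces $p_{12}-f_2(b)\ge N$. Since $\tilde p_{12}$ has Gaussian tails, independence gives
$$
\p(f_B\in A_N)\le Ce^{-cN^2}\gamma(f_1(b)\le-N).
$$
Now use Lemma \ref{L:lower} as in the proof of \eqref{E:lower}, with $L=\sqrt N$, $R=CN$ and $E=\{p_{12}\ge2R\}$. That lemma only uses Proposition \ref{P:raise}(i), so it holds for every $b>0$. If the oscillation of $W$ on $[-L,L]$ is at most $R$, then
$$
p_{12}(W+\eta)\ge\nabla_1(W+\eta)(-L)-\nabla_1(W+\eta)(-b)\ge2R.
$$
Hence for large $N$,
$$
\p(f_\cL\in A_N)\ge e^{-CN^{3/2}}\gamma\big(f_1(b)\le-N,\ \|f\|_\infty\le R\big)\ge\tfrac12e^{-CN^{3/2}}\gamma(f_1(b)\le-N).
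$$
The ratio $\p(f_\cL\in A_N)/\p(f_B\in A_N)$ therefore tends to infinity.
\end{proof}

\end{document}
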